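# On finite groups acting on acyclic manifolds of dimension at least five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimensions $n$ in which every finite group acting smoothly and faithfully on an acyclic $n$-manifold is isomorphic to a subgroup of ${\rm O}(n)$. This was known to hold for $n\le 4$. We prove it for $n=5$ and show that it fails for every $n\ge 6$, already for orientation-preserving actions on $\mathbb R^n$. The same construction gives periodic diffeomorphisms of $\mathbb R^5$ and $\mathbb R^6$ without fixed points, and we determine their possible periods. Finally, in all sufficiently high dimensions we find finite groups which act smoothly and faithfully on a disk or a sphere but have no faithful linear action on it.

## 1. Introduction

Manifolds and actions are smooth throughout. A manifold, compact or not, is *acyclic* if its reduced integer homology vanishes.

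Guazzi, Mecchia and Zimmermann [GMZ] proved that a finite group acting faithfully on an acyclic manifold of dimension $n\le4$ embeds in ${\rm O}(n)$, and in ${\rm SO}(n)$ if it preserves the orientation. In dimension five they determined the semisimple groups which can act and gave a list of candidates for the other orientation-preserving groups, leaving open whether all groups that act embed in ${\rm O}(5)$. Our main result decides the question in all remaining dimensions.

**Theorem 1.** *(i) A finite group acting faithfully on an acyclic 5-manifold is isomorphic to a subgroup of ${\rm O}(5)$, and of ${\rm SO}(5)$ if it preserves the orientation.*

*(ii) For every $n\ge 6$ there is a finite group which has a faithful, orientation-preserving action on $\mathbb R^n$ and is not isomorphic to a subgroup of ${\rm O}(n)$.*

So the theorem of [GMZ] holds exactly for $n\le 5$. For $n=6$ one can take the group $\mathbb Z_5\times(\mathbb Z_7\rtimes\mathbb S_4)$, where the odd permutations invert $\mathbb Z_7$.

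An action as in (ii) has no global fixed point. Periodic maps of euclidean spaces without fixed points go back to Conner and Floyd [CF] and Kister [K]. Haynes, Kwasik, Mast and Schultz [HKMS] constructed smooth ones on $\mathbb R^n$ for all $n\ge7$ and all periods other than prime powers. There are none for $n\le4$ (see [GMZ, Lemma 3]). In dimensions five and six, Smith [Sm] excluded periods which are a product of two primes; the general question is recorded as open, for acyclic 5-manifolds, in [GMZ, Section 6].

**Theorem 2.** *Let $n=5$ or $6$. There is a diffeomorphism of $\mathbb R^n$ of order $r$ without fixed points if and only if $r$ has at least three distinct prime divisors.*

The manifolds in Theorem 1 (ii) are not compact. The compact case is tied to the corresponding problem for spheres. A finite group with a faithful, orientation-preserving action on $S^4$ embeds in ${\rm SO}(5)$ ([MeZ], completed in [CKS]). Zimmermann [Z] showed that for each $d>5$ some finite group of homeomorphisms of $S^d$ does not embed in ${\rm O}(d+1)$, and asked whether this can happen for a smooth action in any dimension. We show that it can.

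**Theorem 3.** *There is a constant $c>0$ such that, for all sufficiently large $n$, some group of odd, square-free order acts faithfully on the disk $D^n$, and hence on $S^{n-1}$, but has no faithful real representation of dimension less than $cn^2/\log n$.*

We do not determine the least dimension of a compact counterexample; the proof gives one for $n=10^5$.

Section 2 collects facts on fixed point sets of codimension one and two. Sections 3 and 4 contain the proofs of the two parts of Theorem 1. Theorem 2 is deduced in Section 5, and Theorem 3 is proved in Section 6, which is independent of the others.

## 2. Preliminary results

We write $\mathbb Z_p$ for the integers mod $p$, and $X^H$ for the fixed point set of $H$. In Sections 2 and 3 manifolds have no boundary, which we can arrange by passing to the interior. For a faithful action on a connected manifold, the stabilizer of a point acts faithfully on the tangent space.

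The first lemma is standard Smith theory ([B, Chapters III and IV], [GMZ, Section 2]).

**Lemma 1.** *If a $p$-group $P$ acts on an acyclic manifold $X$, then $X^P$ is an orientable $\mathbb Z_p$-acyclic submanifold, of even codimension if $p$ is odd. In particular it is nonempty and connected. A finite group acting on an orientable $\mathbb Z_p$-acyclic manifold of dimension at most two has a global fixed point.*

Next we show that an invariant submanifold of codimension two determines a representation of the whole group, even when the group has no fixed point.

**Lemma 2.** *Let a finite group $G$ act on an acyclic manifold $X$. Let $M$ be an invariant, connected, orientable submanifold of codimension two which is a closed subset. Then there is a homomorphism $\rho:G\to{\rm O}(2)$ with the following properties.*

*(i) For $x\in M$, the restriction of $\rho$ to the stabilizer $G_x$ is equivalent to the representation on the normal plane of $M$ at $x$.*

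*(ii) If $\rho(g)$ is a nontrivial rotation, then $M$ meets every $g$-invariant submanifold which is $\mathbb Z_p$-acyclic for some prime $p$. In particular $X^g\subset M$.*

*Proof.* By the Thom isomorphism, $H_1(X-M)\cong\mathbb Z$ is generated by a meridian, and $G$ acts on it by a character $\chi:G\to\{\pm1\}$. By averaging we find a closed 1-form $\omega$ on $X-M$ with integral one over the meridian and $g^*\omega=\chi(g)\omega$. Integration gives a surjective map $\theta:X-M\to\mathbb R/\mathbb Z$ such that
$$\theta(gx)=\chi(g)\theta(x)+c(g)$$
for constants $c(g)$. Let $\rho(g)$ be the isometry $t\mapsto\chi(g)t+c(g)$ of the circle. Then $\rho$ is a homomorphism and $\theta$ is equivariant.

On a small normal circle at $x\in M$, the map $\theta$ is $G_x$-equivariant of degree $\pm1$. Hence reflections correspond to reflections, and rotations to rotations through the same angle up to sign. The two representations have the same character, which gives (i).

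Suppose that a submanifold $Y$ as in (ii) misses $M$. It is connected and $H^1(Y;\mathbb Z)=0$, so $\theta|_Y$ lifts to a real function $\tilde\theta$. Then $\tilde\theta\circ g-\tilde\theta$ is a nonzero constant, which is impossible since $g$ has finite order. $\square$

We call a periodic diffeomorphism a *reflection* if its fixed point set has an orientable component of codimension one.

**Lemma 3.** *Let $Y$ be an orientable $\mathbb Z_p$-acyclic manifold. If $R$ is a finite group generated by reflections of $Y$, then $Y^R$ is $\mathbb Z_p$-acyclic, and in particular nonempty. If $\dim Y=3$, every finite group of diffeomorphisms of $Y$ containing a reflection has a global fixed point.*

*Proof.* An orientable component of codimension one is two-sided. It separates $Y$, since $H^1(Y;\mathbb Z)=0$. A reflection therefore is an involution which exchanges the two sides and has no further fixed points.

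We can now apply the theory of reflection groups of Davis [D, Sections 8.1 and 10.1]. The reflections in the walls of a chamber $Z$ form a Coxeter generating set $\Sigma$ of $R$. With $Z_s=Z\cap Y^s$ one has $Y^R=\bigcap_{s\in\Sigma}Z_s$ and
$$H_*(Y)\cong\bigoplus_{w\in R}H_*\Big(Z,\bigcup_{s\in\Sigma(w)}Z_s\Big),$$
where $\Sigma(w)$ is the set of those $s\in\Sigma$ for which $ws$ is shorter than $w$. Each subset of $\Sigma$ occurs as $\Sigma(w)$, with $w$ the longest element of the subgroup it generates. It follows that $Z$ and all nonempty unions of the $Z_s$ are $\mathbb Z_p$-acyclic. By induction with the Mayer–Vietoris sequence, so is the intersection of the $Z_s$.

For the last assertion, let $R$ be the normal subgroup generated by all reflections. Then $Y^R$ is invariant, orientable and of dimension at most two, so Lemma 1 applies. $\square$

## 3. Proof of Theorem 1 for acyclic 5-manifolds

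Let $G$ act faithfully on an acyclic 5-manifold $X$. If $G$ has a global fixed point, the tangent representation gives the required embedding. We assume that there is none.

Let $O_p$ be the largest normal $p$-subgroup of $G$, and let $F(G)=\prod O_p$ be the Fitting subgroup. If $X^{O_2}$ has dimension four, then $O_2$ is generated by a central, orientation-reversing involution. In that case $G=G^+\times\mathbb Z_2$, where $G^+$ is the orientation-preserving subgroup. Since ${\rm O}(5)={\rm SO}(5)\times\mathbb Z_2$, this case follows from the orientation-preserving one.

By Lemma 1 we may therefore assume that $X^{O_p}$ has dimension three whenever $O_p\ne1$. We shall embed $G$ in ${\rm SO}(5)$.

Let $M_1,\dots,M_k$ be the distinct submanifolds $X^{O_p}$ with $O_p\neq1$; possibly $k=0$. Let $\rho_i:G\to{\rm O}(2)$ be given by Lemma 2 for $M_i$, and put $\chi_i=\det\rho_i$. The orientation-preserving elements which fix $M_i$ pointwise form a nontrivial cyclic normal subgroup $C_i$. It is mapped by $\rho_i$ faithfully to a group of rotations. By Lemma 1, each nontrivial element of $C_i$ of prime power order has fixed point set exactly $M_i$.

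We claim that
$$\rho_j(C_i)=1\quad\hbox{for } i\ne j.\tag{1}$$
Let $c\in C_i$ be a nontrivial $p$-element, so that $c\in O_p$ and $M_i=X^{O_p}$. If $\rho_j(c)$ were a nontrivial rotation, Lemma 2 would give $M_i\subset M_j$, hence $M_i=M_j$. If it were a reflection, then $p=2$ and $M_j=X^{O_q}$ with $q$ odd. But $c$ commutes with $O_q$, whereas a reflection does not commute with $\rho_j(O_q)$. This proves (1).

By Lemma 2, any two of the $M_i$ meet. By (1), their normal planes at a common point are orthogonal for an invariant metric.

The representation $\rho=\rho_1\oplus\dots\oplus\rho_k$ is faithful on each $O_p$. Hence its kernel $L$ has trivial Fitting subgroup.

**Proposition 1.** *If $L\ne1$, then $G$ is isomorphic to a subgroup of $\mathbb S_6$ or of $\mathbb A_5\times{\rm O}(2)$, and hence of ${\rm SO}(5)$.*

*Proof.* The generalized Fitting subgroup $E$ of $L$ is a direct product of nonabelian simple groups, and its centralizer in $L$ is trivial. By [GMZ, Proposition 3], a nontrivial central product of quasisimple groups acting faithfully on an acyclic 5-manifold is one of $\mathbb A_5$, $\mathbb A_6$, $\mathbb A_5^*$ and $\mathbb A_5^*\times_{\mathbb Z_2}\mathbb A_5^*$, where $\mathbb A_5^*={\rm SL}(2,5)$. So $E$ is $\mathbb A_5$ or $\mathbb A_6$, and $G$ embeds in ${\rm Aut}(E)\times{\rm O}(2)^k$.

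Suppose that $k=0$. If $E=\mathbb A_5$, then $G\subset\mathbb S_5$. If $E=\mathbb A_6$, consider the tangent representation at a fixed point of a Sylow subgroup $(\mathbb Z_3)^2$. Exactly two of the four subgroups of order three have a 3-dimensional fixed point set, so these four are not all conjugate in $G$. Every automorphism of $\mathbb A_6$ outside $\mathbb S_6$ exchanges the two classes of subgroups of order three. Thus $G\subset\mathbb S_6$.

Suppose that $k\ge1$, and let $T\subset E$ have prime power order. Since $E$ centralizes all $C_i$, Lemma 2 shows that $X^T$ meets $M_1$. At a common point $T$ acts trivially on the normal plane, so $T$ embeds in ${\rm SO}(3)$. This excludes $\mathbb A_6$.

For $T=(\mathbb Z_2)^2$ we get $\dim X^T=2$. If $k\ge2$, then $C_1C_2$ fixes a point of $X^T$ by Lemma 1. At this point $T$ acts trivially on the two orthogonal normal planes of $M_1$ and $M_2$, a contradiction. Hence $k=1$.

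For $T=\mathbb Z_5$ the fixed point set has codimension two. By Lemma 2, applied to the normalizer of $T$, this normalizer acts on $T$ by $\pm1$. So the image of $G$ in ${\rm Aut}(E)=\mathbb S_5$ is $\mathbb A_5$, and $G$ embeds in $\mathbb A_5\times{\rm O}(2)$.

Finally, $\mathbb S_6$ embeds in ${\rm SO}(5)$ by its standard representation twisted by the sign, and ${\rm SO}(3)\times{\rm O}(2)$ embeds by $(A,B)\mapsto(\det B)A\oplus B$. $\square$

**Proposition 2.** *If $L=1$, there are at most two distinct characters among $\chi_1,\dots,\chi_k$.*

*Proof.* Suppose that $\chi_1,\chi_2,\chi_3$ are distinct. We first show:

$(*)$ *No 2-element $g\in G$ fixes a point $x\in M_i$ and acts on $T_xM_i$ as a linear reflection.*

Otherwise, the component $\Pi$ of $M_i\cap X^g$ through $x$ is a surface. Its normal bundle in $X^g$ is the $g$-fixed part of the orientable normal bundle of $M_i$. If this part has rank zero or two, it is orientable. If it has rank one, it is trivial, because a properly embedded hypersurface in the $\mathbb Z_2$-acyclic manifold $X^g$ is two-sided. As $X^g$ is orientable, so is $\Pi$. Then $g$ is a reflection of $M_i$, and Lemma 3 gives a fixed point of $G$. This proves $(*)$.

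Let $S$ be a Sylow 2-subgroup of $G$. An element of $S$ fixing $M_i$ pointwise cannot act on the normal planes as a reflection, by $(*)$ applied to $M_j$ at a point of $M_i\cap M_j$, $j\ne i$. So it lies in $C_i$, and hence in $O_2$. In particular, all $\chi_j$ are trivial on $O_2$.

Since $\rho$ is faithful, the common kernel of the $\chi_j$ is an abelian normal subgroup, and so lies in $F(G)$. It follows that $G=F(G)S$ and that $S/O_2$ is elementary abelian. Its order is at least four, since it has three distinct characters. Note that an elementary abelian 2-subgroup of ${\rm O}(3)$ of order at least four, containing no reflection, is the four-group of rotations about three orthogonal axes.

*Case 1: $O_2\ne1$.* Let $M_i=X^{O_2}$ and $x\in X^S$. The group $S/O_2$ acts faithfully on $T_xM_i$, and by $(*)$ it acts as the four-group of rotations. For odd $p$, the group $S$ acts on $O_p$ by $\pm1$. So $O_p$ is centralized by a subgroup $S'\supset O_2$ of index two in $S$. Now $X^{S'}$ is a line through $x$, on which the group $O_p$ of odd order must act trivially. Thus $G=F(G)S$ fixes $x$, a contradiction.

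*Case 2: $O_2=1$.* All $C_i$ have odd order. Choose a four-group $T\subset S$ on which $\chi_1,\chi_2,\chi_3$ remain distinct, and regard these as characters of $T$. Let $V$ be the tangent representation of $T$ along the connected manifold $X^T$, and let $n(\chi)$ be the multiplicity of a character $\chi$ in $V$.

If $X^T$ meets $M_i$, then $T$ acts on the tangent space of $M_i$ as the four-group of rotations. In this case
$$\det V=\chi_i,\quad\hbox{and}\quad n(\chi)\ge1\ \hbox{ for all }\chi\ne1.\tag{2}$$

If $X^T$ misses $M_i$, we claim that
$$\chi_i\ne1,\qquad n(\chi_i)\ge2,\qquad n(1)+n(\chi_i)\ge3.\tag{3}$$
Indeed, $X^T$ is not $C_i$-invariant, by Lemma 2. So $T$ does not centralize $C_i$, and $\chi_i\ne1$. Write $T=\langle s,t\rangle$, where $s$ centralizes $C_i$ and $t$ inverts it. The manifold $Y=X^s$ is invariant under $C_iT$ and has dimension $n(1)+n(\chi_i)$. The group $C_iT$ has no fixed point, so $\dim Y\ge3$ by Lemma 1. Also $Y\neq X^T$, so $n(\chi_i)\ne0$. If $n(\chi_i)=1$, then $t$ is a reflection of $Y$. Its conjugates under $C_i$ generate $C_i\langle t\rangle$, and Lemma 3 gives a fixed point of $C_iT$. This proves (3).

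By (2), the manifold $X^T$ meets at most one of $M_1,M_2,M_3$; say it misses $M_1$ and $M_2$. Since $\dim V=5$, (3) forces $V=1+2\chi_1+2\chi_2$. Now $\chi_3$ is $1$ or $\chi_1\chi_2$, and $n(\chi_1\chi_2)=0$. So neither (2) nor (3) holds for $i=3$, a contradiction. $\square$

*Proof of Theorem 1 (i).* By Proposition 1 we may assume that $L=1$, so that $G\subset{\rm O}(2)^k$ is solvable. It suffices to embed $G$ in ${\rm O}(2)\times{\rm O}(2)\subset{\rm O}(4)\subset{\rm SO}(5)$. This is clear for $k\le2$.

Let $k\ge3$. As in the proof of Proposition 2, statement $(*)$ (which does not use that the characters are distinct) shows that each nontrivial $O_p$ lies in some $C_i$. Write $\rho_i(g)$ as $t\mapsto\chi_i(g)t+c_i(g)$. For each of the at most two characters $\chi$ which occur, let $\rho_\chi(g)$ be the isometry
$$t\mapsto\chi(g)t+\sum_{\chi_i=\chi}c_i(g).$$
Then $\rho_\chi:G\to{\rm O}(2)$ is a homomorphism, and by (1) it agrees with $\rho_i$ on $C_i$ when $\chi_i=\chi$. So the sum of the $\rho_\chi$ is faithful on $F(G)$. Every nontrivial normal subgroup of a solvable group meets the Fitting subgroup, so this sum is faithful on $G$. $\square$

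## 4. Proof of Theorem 1 in dimensions at least six

The examples for Theorems 1 and 2 come from the following construction.

**Proposition 3.** *Let $m\ge2$, let $F\subset{\rm SO}(m)$ be finite, and let $K\ne1$ be a subgroup of index two in $F$. Let $a,b>1$ be integers such that $a$, $b$ and $|F|$ are pairwise coprime. Put*
$$G=\mathbb Z_a\times(\mathbb Z_b\rtimes F),$$
*where $K$ centralizes $\mathbb Z_b$ and the elements of $F-K$ invert it. Then $G$ has a faithful, orientation-preserving action on $\mathbb R^{m+3}$ in which $K\times\mathbb Z_a\times\mathbb Z_b$ has no global fixed point.*

We shall construct a compact, simply connected $G$-manifold of dimension $n=m+3$ with an equivariant self-embedding which is zero on reduced homology, and then take the direct limit. The idea of iterating an inessential equivariant self-map is due to Conner and Floyd [CF]. The additional difficulty here is that some fixed point sets have codimension two, so that 2-disks cannot be moved off them by general position. We control their complement by a map to a representation.

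**The 0-handles.** Put $K_1=K$, $K_2=\mathbb Z_a$ and $K_3=\mathbb Z_b$. These subgroups are normal in $G$. Throughout, $\{i,j,k\}=\{1,2,3\}$. We define three real representations of $G$, in which $K_j$ and $K_k$ act trivially on $W_i$:

- $W_1=\mathbb R^m$, with the given action of $F$;
- $W_2=\mathbb C$, where $K_2$ acts faithfully by rotations and $F-K$ by $-1$;
- $W_3=\mathbb C$, where $K_3$ acts faithfully by rotations and $F-K$ by complex conjugation.

Let $d_i=\dim W_i$, and let $W_i^\circ$ be the part of $W_i$ where $K_i$ acts freely. It is the complement of finitely many subspaces of codimension at least two. Put $W=W_1\oplus W_2\oplus W_3$ and $W^\circ=W_1^\circ\times W_2^\circ\times W_3^\circ$.

Choose $w_1\in W_1$ with trivial stabilizer in $F$, and let $w_2=1$ and $w_3=1$. Since $a$ is odd, the stabilizers of these vectors in $G$ are
$$H_1=K_2K_3,\qquad H_2=K_1K_3,\qquad H_3=FK_2.$$
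Let $B$ be the disjoint union of the three $n$-manifolds
$$B_k=G\times_{H_k}\big(D(W_i)\times D(W_j)\times D^{d_k-1}\big),$$
where $D(\cdot)$ is the unit disk and $H_k$ acts trivially on the last factor. Each $H_k$ preserves the orientation of this product, so $B$ has an invariant orientation. Define an equivariant map $f=(f_1,f_2,f_3):B\to W$ by
$$f[g,x_i,x_j,s]=g(x_i+x_j+w_k).$$

**The 1-handles.** Let $A_i=f_i^{-1}(0)$. Then $B_j\cup B_k=A_i\times D(W_i)$ equivariantly. Here $f_i$ is the second projection, and $u_i=(f_j,f_k)$ factors through the first.

The manifold $A_i$ is a union of disks of dimension $n-d_i\ge3$, with an action of $Q_i=G/K_i$. In all six cases, $H_k/K_i$ acts faithfully on $W_j$ and preserves its orientation. Hence the non-free part of $A_i$ has codimension at least two. Orientations of $B$ and $W_i$ determine one of $A_i$, and each element of $Q_i$ preserves it everywhere or reverses it everywhere.

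Attach finitely many free $Q_i$-orbits of 1-handles to $A_i$, so as to obtain a connected oriented manifold $Y_i$. We take small attaching disks in the interiors of the faces of type $D(W_j)\times\partial D^{d_k-1}$. Extend $u_i$ equivariantly over $Y_i$, mapping the 1-handles into the connected space $W_j^\circ\times W_k^\circ$. The free part $Y_i^\circ$ of $Y_i$ is connected, and $u_i$ maps it to $W_j^\circ\times W_k^\circ$. Let $\Gamma_i\subset Y_i$ be the graph formed by the centers of the disks and the radially extended cores of the 1-handles.

Put $P_1=F$, $P_2=K_2$ and $P_3=K_3$. The orders of these subgroups are pairwise coprime, and their product is $|G|$.

**Lemma 4.** *Multiplication by $1/2$ on the disks of $A_i$ extends to an equivariant embedding $\iota_i:Y_i\to{\rm int}\,Y_i$ with the following properties.*

*(i) On each 1-handle, $u_i$ and $u_i\iota_i$ are homotopic in $W_j^\circ\times W_k^\circ$, by a homotopy extending the radial one on the attaching disks.*

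*(ii) On $H_1(Y_i)$, the map $\iota_i$ induces multiplication by an integer divisible by $|P_i|$.*

*Proof.* There is a $P_i$-equivariant retraction $r_0$ of the chain group $C_1(\Gamma_i)$ onto $H_1(\Gamma_i)$. For $i=2,3$ this is clear, since $P_i$ acts trivially. For $i=1$, the group $P_1$ acts through $F/K\cong\mathbb Z_2$ and fixes exactly one of the vertices $G/H_2\sqcup G/H_3$. The image of the boundary map is therefore a free $\mathbb Z[F/K]$-module, so the boundary map splits.

The sum of the maps $gr_0g^{-1}$ over $G/P_i$ is $G$-equivariant, and on $H_1(\Gamma_i)$ it is multiplication by $[G:P_i]$. A suitable multiple $r:C_1(\Gamma_i)\to H_1(\Gamma_i)$ therefore restricts to multiplication by an integer congruent to $1$ modulo $|P_i|$.

Choose an oriented edge $e$ from each orbit. Choose a loop $\gamma_e$ in $Y_i^\circ$, based at the initial point of the core of the corresponding handle, which represents $-r(e)\in H_1(Y_i)$. We can arrange that $u_i\gamma_e$ is null-homotopic in $W_j^\circ\times W_k^\circ$. Indeed, loops in the free part of a disk of $A_i\cap B_k$ realize all of $\pi_1(W_j^\circ)\times1$, and those in a disk of $A_i\cap B_j$ realize all of $1\times\pi_1(W_k^\circ)$. Such loops are null-homotopic in $Y_i$, so we can use them to correct $\gamma_e$.

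Insert $\gamma_e$ before the core of the handle, and extend the resulting path radially at both ends to $\frac12A_i$. Within $Y_i^\circ$, push its interior off $\frac12A_i$ and off the boundary. Since $\dim Y_i\ge3$, general position in $Y_i^\circ/Q_i$ turns these paths and all their translates into disjoint embedded arcs. As $Y_i$ is oriented, we can thicken the chosen arcs to embeddings of the handles which match multiplication by $1/2$ at both ends. Extend equivariantly.

The obstruction to (i) is the class of $u_i\gamma_e$, which is trivial. On $H_1(Y_i,A_i)=C_1(\Gamma_i)$ the induced map is ${\rm id}-r$, which gives (ii). $\square$

Choose $0<\delta<1$ such that, for all $i$, both components of $u_i$ have norm greater than $\delta$ on the 1-handles of $Y_i$ and on their images under $\iota_i$. Form
$$N=B\cup\bigcup_i\big(Y_i\times\delta D(W_i)\big),$$
gluing along $A_i\times\delta D(W_i)\subset B$. This is a compact, connected, oriented $n$-manifold obtained from $B$ by attaching 1-handles, and $G$ preserves its orientation.

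Extend $f$ to $N$ by letting $f_i$ be the second projection and $(f_j,f_k)=u_i$ on $Y_i\times\delta D(W_i)$. Define $\iota:N\to{\rm int}\,N$ as multiplication by $1/2$ on the components of $B$, and as $(y,x)\mapsto(\iota_i(y),x/2)$ on $Y_i\times\delta D(W_i)$. By the choice of $\delta$, handles belonging to different $Y_i$ have disjoint attaching regions and disjoint images. So $\iota$ is an equivariant, orientation-preserving embedding. We round corners within a collar missing $\iota(N)$.

A point of $N$ has the same stabilizer in $K_1K_2K_3$ as its image under $f$. An element outside $K_1K_2K_3$ can fix only points of $B_3$ at which $f_2=0$. Hence the free part of $N$ is $N^\circ=f^{-1}(W^\circ)$. By Lemma 4 (i),
$$f\iota\simeq f:N^\circ\to W^\circ.\tag{4}$$
The manifold $N$ is an equivariant regular neighborhood of the graph $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$, and no point of $\Gamma$ is free. Therefore
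$$N^\circ\cong(N^\circ\cap\partial N)\times[0,1).\tag{5}$$

An endomorphism of a $\mathbb ZG$-module is called a *$G$-norm* if it has the form $\sum_{g\in G}g\alpha g^{-1}$ with $\alpha$ additive.

**Lemma 5.** *The endomorphism $\iota_*$ of $H_1(N)$ is a $G$-norm. Moreover, $N$ has a $G$-invariant spin structure which is preserved by some positive power of $\iota$.*

*Proof.* The stabilizers of the cells of $\Gamma-\Gamma_i$ are conjugate to subgroups of $H_i$, whose order is prime to $|P_i|$. So $P_i$ acts freely on these cells. The exact sequence
$$0\to H_1(\Gamma,\Gamma_i)\to C_1(\Gamma,\Gamma_i)\to C_0(\Gamma,\Gamma_i)\to0$$
shows that $H_1(\Gamma,\Gamma_i)$ is projective over $\mathbb ZP_i$. Since $\Gamma_i$ is connected, we obtain a decomposition of $P_i$-modules
$$H_1(N)\cong H_1(\Gamma_i)\oplus H_1(\Gamma,\Gamma_i).$$
On the first summand $\iota_*$ is multiplication by a multiple of $|P_i|$. The identity of the second summand is a $P_i$-norm, since that summand is projective. Thus $\iota_*$ is a $P_i$-norm. Summing over $G/P_i$ shows that $[G:P_i]\,\iota_*$ is a $G$-norm. The three indices $[G:P_i]$ have greatest common divisor one, so $\iota_*$ is a $G$-norm.

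The isomorphism classes of spin structures on $N$ form a nonempty finite affine space over $H^1(N;\mathbb Z_2)$. The obstruction to an invariant element is the class of the cocycle $g\mapsto g\sigma-\sigma$ in $H^1(G;H^1(N;\mathbb Z_2))$. It is independent of $\sigma$. Replacing $\sigma$ by $\iota^*\sigma$ shows that it is fixed by the coefficient homomorphism $\iota^*$. But $\iota^*$ is a $G$-norm, so it induces zero in positive degrees, and the obstruction vanishes. Finally, $\iota^*$ maps the nonempty finite set of invariant spin structures to itself, and so has a periodic point. $\square$

We replace $\iota$ by a power, so that $\iota^*\sigma=\sigma$ for an invariant spin structure $\sigma$. Property (4) still holds, and $\iota_*$ is still a $G$-norm.

**The 2-handles.** On the free part of each component of $B_k$, the map $f$ is a homotopy equivalence to $W_i^\circ\times W_j^\circ\times\{\rm point\}$. In particular, $f_*:\pi_1(N^\circ)\to\pi_1(W^\circ)$ is surjective. Both groups are finitely presented, so the kernel is normally generated by finitely many loops. Their translates are also null-homotopic in $W^\circ$. By (5) and general position, we may take these loops and their translates to be disjoint embedded circles in $N^\circ\cap\partial N$.

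Attach free orbits of 2-handles along these circles, with framings for which $\sigma$ extends. Call the resulting spin manifold $M$, and its free part $M^\circ$. Then $f|_{N^\circ}$ extends to a map $f:M^\circ\to W^\circ$ inducing an isomorphism of fundamental groups. The group $\pi_1(M^\circ)$ surjects onto $\pi_1(M)$ and is normally generated by loops in $B$. Hence $M$ is simply connected.

**Lemma 6.** *Every class in $H_2(M)$ is represented by a map $S^2\to M^\circ$.*

*Proof.* For $y\in Y_i^\circ$, the inclusion of the fiber $\{y\}\times\delta D(W_i)$ induces a homomorphism $H_2(W_i,W_i^\circ)\to H_2(M,M^\circ)$. It does not depend on $y$, since $Y_i^\circ$ is connected. We claim that the sum $J$ of these three homomorphisms is surjective.

A relative 2-cycle in general position meets $M-M^\circ$ transversely in finitely many points of the strata of codimension two. Each such point has, for some $i$, coordinates $(y,x)\in Y_i\times D(W_i)$ with $x\notin W_i^\circ$. We may assume that $y\in Y_i^\circ$, since the remaining points form a set of codimension at least four. The class of the cycle is a sum of classes of small normal disks at these points. These disks can be taken in the fibers and scaled into $\delta D(W_i)$, which proves the claim.

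The composition
$$\bigoplus_iH_2(W_i,W_i^\circ)\xrightarrow{\ J\ }H_2(M,M^\circ)\xrightarrow{\ \partial\ }H_1(M^\circ)\xrightarrow{\ f_*\ }\bigoplus_iH_1(W_i^\circ)$$
is the sum of the boundary isomorphisms. So $\partial$ is injective, and every class in $H_2(M)$ lifts to a class $z\in H_2(M^\circ)$.

By the Künneth formula, $H_2(W^\circ)$ is generated by the images of the groups $H_2(W_i^\circ\times W_j^\circ)$. It is therefore the image of $H_2(B\cap M^\circ)$. Classes from $B$ vanish in $H_2(M)$, so we can choose the lift $z$ with $f_*z=0$. Then $z$ maps to zero in $H_2(\pi_1(M^\circ))$, and by Hopf's theorem it is spherical. $\square$

*Proof of Proposition 3.* We extend $\iota$ over the 2-handles. In the exact sequence
$$0\to H_2(M)\to H_2(M,N)\xrightarrow{\ \partial\ }H_1(N)\to0,$$
the middle term is a free $\mathbb ZG$-module on cores $D_1,\dots,D_l$, one from each orbit of 2-handles. Write $\iota_*=\sum g\alpha g^{-1}$ on the free abelian group $H_1(N)$, and lift $\alpha$ to an additive map $\tilde\alpha:H_1(N)\to H_2(M,N)$. Then $s=\sum g\tilde\alpha g^{-1}$ is equivariant, and $\partial s=\iota_*$.

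By (4), the circle $\iota(\partial D_\nu)$ bounds a singular disk $D'_\nu$ in $M^\circ$. The difference $[D'_\nu]-s\partial[D_\nu]$ lies in the kernel of $\partial$, that is, in $H_2(M)$. By Lemma 6 we can change $D'_\nu$ within $M^\circ$ so that
$$[D'_\nu]=s\partial[D_\nu].$$
By (5) we can push the interiors of these disks off $\iota(N)$, staying in the interior of $M^\circ$. Since $n\ge5$, general position in $M^\circ/G$ makes the disks and all their translates disjoint and embedded.

The framing of $\iota(\partial D_\nu)$ given by $\iota$ is the one compatible with the spin structure of $M$, because $\iota^*\sigma=\sigma$. So it extends over the normal bundle of $D'_\nu$. Thickening the disks and translating them, we extend $\iota$ to an equivariant embedding $M\to{\rm int}\,M$. It induces $s\partial$ on $H_2(M,N)$, and hence zero on $H_2(M)$.

Let $X$ be the direct limit of $M\xrightarrow{\iota}M\xrightarrow{\iota}\cdots$. This is an $n$-manifold without boundary with a faithful, orientation-preserving action of $G$. Since $M$ has the homotopy type of a simply connected 2-complex and $\iota$ is zero on $H_2(M)$, the manifold $X$ is contractible.

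The complement in $X$ of each copy of $M$ is homotopy equivalent to the complement of its 2-dimensional spine, which is simply connected by general position. So $X$ is simply connected at infinity. By Stallings [St], a contractible open manifold of dimension $n\ge5$ with this property is diffeomorphic to $\mathbb R^n$. Every stabilizer is conjugate to a subgroup of some $H_k$, so $K_1K_2K_3$ has no fixed point. $\square$

*Proof of Theorem 1 (ii).* Let $m=n-3\ge3$. Let $F$ be the group of signed permutation matrices of determinant one, and let $K$ consist of those whose underlying permutation is even. Let $a$ and $b$ be distinct primes greater than $m$. By Proposition 3, the group $G$ acts on $\mathbb R^n$.

Let $U$ be the complexification of a faithful real representation of $G$. Decompose $U$ into weight spaces $U(\beta,\gamma)$ for $\mathbb Z_a\times\mathbb Z_b$; these are $K$-invariant. Complex conjugation and the elements of $F-K$ show that $\dim U(\beta,\gamma)$ is unchanged when the sign of $\beta$ or of $\gamma$ is changed. Since $U$ is faithful, at least four nonzero pairs $(\beta,\gamma)$ occur.

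The characters of the diagonal subgroup $\Delta\subset K$ correspond to the subsets of $\{1,\dots,m\}$ modulo complementation. Under the even permutations, each nontrivial character has an orbit of at least $m$ elements. The only exceptions are the characters given by 2-element subsets for $m=4$, and these are trivial on $-I$. Since $\Delta$ acts faithfully, some $U(\beta,\gamma)$ has dimension at least $m$.

If this holds for $(\beta,\gamma)=(0,0)$, then $\dim U\ge m+4$. Otherwise it holds for at least two nonzero pairs, and $\dim U\ge2m+2$. In both cases $\dim U>n$. $\square$

## 5. Proof of Theorem 2

Suppose that $r$ has at least three distinct prime divisors. Write $r=abc$ with pairwise coprime factors greater than one, where $a$ and $b$ are odd. Apply Proposition 3 with $m=2$, $F=\mathbb Z_{2c}$ and $K=\mathbb Z_c$. We get a faithful action of $\mathbb Z_r=K\times\mathbb Z_a\times\mathbb Z_b$ on $\mathbb R^5$ without a global fixed point. Its product with a line is such an action on $\mathbb R^6$.

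Conversely, let $\mathbb Z_r$ act faithfully on an acyclic manifold $X$ of dimension five or six, where $r$ has at most two prime divisors. If $r$ is a prime power, Lemma 1 gives a fixed point. Otherwise $\mathbb Z_r=P\times Q$ is the product of two nontrivial Sylow subgroups, with $P$ of odd order. Then $X^P$ has dimension at most two or codimension two. In the first case $Q$ fixes a point of $X^P$, by Lemma 1. In the second case $X^P$ meets the $P$-invariant manifold $X^Q$, by Lemma 2. $\square$

## 6. Proof of Theorem 3

We use Oliver's method of constructing finite contractible complexes ([O1], [O2]), followed by equivariant thickening. Our task is to carry this out with a vector bundle whose rank is much smaller than the dimension of any faithful representation. This is possible because representations of different stabilizers will only have to agree on subgroups of prime order.

Let $x\ge2$ be an integer, and let $q_1,\dots,q_r$ be the primes between $x$ and $2x$, excluding $x$. Choose distinct primes $p_i\equiv1\pmod{q_i}$; then $p_i>2x$. Let $G_i$ be the nonabelian group of order $p_iq_i$, and put
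$$G=G_1\times\dots\times G_r.$$
An irreducible complex representation of $G$ which is nontrivial on $\mathbb Z_{p_i}$ for all $i\in I$ has dimension at least $\prod_{i\in I}q_i\ge\sum_{i\in I}q_i$. Therefore every faithful representation of $G$ has dimension at least
$$q_1+\dots+q_r>rx.\tag{6}$$

Every subgroup $H$ of $G$ is a product of subgroups $H_i\subset G_i$. Let $w(H)$ be the number of indices with $H_i=G_i$. Let $U_i$ be the sum of a faithful irreducible complex representation of $G_i$ and a nontrivial linear character. Its dimension is $q_i+1\le2x$, and every subgroup of $G_i$ is the stabilizer of a vector in $U_i$.

**Lemma 7.** *Each subgroup $H$ with $w(H)\le2$ has a complex representation $E_H$ of dimension $d=6x+r+1$ with the following properties.*

*(i) On each subgroup of prime order of $H_i$, it is isomorphic to the sum of $U_i$ and a trivial representation.*

*(ii) Every subgroup of $H$ is the stabilizer of a nonzero vector.*

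*Proof.* If $H_i$ has prime order, write the restriction of $U_i$ as a sum of characters $\lambda_{i,0},\dots,\lambda_{i,q_i}$ with $\lambda_{i,0}\ne1$, and put $\lambda_{i,j}=1$ for $j>q_i$. Take the sum of the $U_i$ with $H_i=G_i$, the characters $\lambda_{i,0}$, and the characters $\prod_i\lambda_{i,j}$ for $1\le j\le2x$. Its dimension is at most $4x+r+2x$. Add trivial summands to reach dimension $d$. Property (i) is immediate. For (ii), use the summands $U_i$ and $\lambda_{i,0}$, and a trivial summand. $\square$

**Lemma 8.** *There is a finite, simply connected $G$-complex $Z$ of dimension at most two such that $H_2(Z)$ is projective over $\mathbb ZG$. It carries a complex $G$-vector bundle $E$, each fiber of which is a restriction of a conjugate of some $E_H$.*

*Proof.* The orbits $G/H$ with $w(H)\le2$ span an ideal $J$ of the Burnside ring. Let $L$ be a subgroup with $w(L)\le1$, and let $\ell$ be a prime. Put $H_i=G_i$ if $\ell$ divides $|G_i|$, and $H_i=L_i$ otherwise. Then $w(H)\le2$, and $|(G/H)^L|$ is prime to $\ell$. Since $\ell$ is arbitrary, there is an element $b_L\in J$ whose virtual number of $L$-fixed points is one. The element
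$$1-\prod_{w(L)\le1}(1-b_L)=\sum_Hn_H[G/H]$$
lies in $J$ and has this property for all such $L$.

Choose finite graphs $\Gamma_H$ of Euler characteristic $n_H$. Let $Z_0$ be the disjoint union of the spaces $G/H\times\Gamma_H$, with the bundles $(G\times_HE_H)\times\Gamma_H$. Then
$$\chi(Z_0^L)=1\quad\hbox{whenever } w(L)\le1.\tag{7}$$

For each prime $\ell$ dividing $|G|$, choose a subgroup $P$ of order $\ell$, and put $Q=N_G(P)/P$. Attach 1-cells of type $G/P$ until the fixed point set of $P$ is a connected graph $\Theta$. The preimage $L$ of a nontrivial cyclic subgroup of $Q$ satisfies $w(L)\le1$ and fixes no point of the new open cells. By (7) and the Lefschetz formula, the character of $Q$ on $H_1(\Theta)$ vanishes off the identity. Since $|Q|$ is prime to $\ell$, the module $H_1(\Theta;\mathbb Z_\ell)$ is free over $\mathbb Z_\ell[Q]$.

Attach 2-cells of type $G/P$ along loops representing a basis. This makes the fixed point set of $P$ acyclic mod $\ell$, and does not affect the fixed point sets for the other primes. Having done this for all $\ell$, attach free 1-cells and 2-cells to get a simply connected complex $Z$.

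The bundle extends over the 1-cells by Lemma 7 (i). It extends over the 2-cells because complex equivariant bundles over a circle with trivial action are trivial.

For each $P$, the chain complex $C_*(Z,Z^P;\mathbb Z_\ell)$ consists of free $\mathbb Z_\ell[P]$-modules. Its only homology is $H_2(Z)\otimes\mathbb Z_\ell$, in degree two, and so this module is free. Hence the $\mathbb Z$-free module $H_2(Z)$ is cohomologically trivial, and therefore projective [Br, Section VI.8]. $\square$

**Lemma 9.** *There is a finite contractible $G$-complex $Z'$ of dimension at most six with a complex $G$-vector bundle $\xi$, each fiber of which is a restriction of a conjugate of some $4(E_H\oplus\overline E_H)$.*

*Proof.* Put $\Pi=H_2(Z)$. We first recall why $\Pi\otimes\Pi$ is stably free (compare [O1]). By Swan [Sw], a finitely generated projective $\mathbb ZG$-module embeds in a free module with finite index prime to any given positive integer. Choose free modules $\Phi,\Phi'\supset\Pi$ such that $T=\Phi/\Pi$ and $\Phi'/\Pi$ have coprime finite orders. Then $T\otimes\Pi\cong T\otimes\Phi'$, that is,
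$$(\Phi\otimes\Pi)/(\Pi\otimes\Pi)\cong(\Phi\otimes\Phi')/(\Pi\otimes\Phi').$$
The three tensor products here other than $\Pi\otimes\Pi$ are free, and Schanuel's lemma gives the assertion.

Let $\Sigma Z$ be the unreduced suspension. The complex $Z\times\Sigma Z$ is simply connected and has dimension at most five. Its reduced homology consists of $\Pi$, $\Pi$ and $\Pi\otimes\Pi$, in degrees $2$, $3$ and $5$. Pull back $4(E\oplus\overline E)$ to it from the first factor.

Choose $\Pi'$ such that $\Pi\oplus\Pi'$ is finitely generated and free. Attach free 3-cells according to the projection $\Pi\oplus\Pi'\to\Pi=H_2$. This kills $H_2$ and turns $H_3$ into an extension of $\Pi'$ by $\Pi$, which is free. Kill $H_3$ by free 4-cells attached along a basis. Then attach free 5-cells trivially to make $H_5$ free, and kill it by free 6-cells attached along a basis. At each step the attaching maps exist by the Hurewicz theorem. The resulting complex $Z'$ is contractible.

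The bundle extends over the 3-cells because its first Chern class vanishes, and it clearly extends over the trivially attached 5-cells. It extends over the 4-cells and 6-cells because $\pi_2({\rm U}(8d))=\pi_4({\rm U}(8d))=0$. $\square$

*Proof of Theorem 3.* Let $n\ge16d$. Regard $\xi$ as a real bundle, and add trivial summands to make its rank $n$. By Lemma 7 (ii), for all $z\in Z'$ we have
$$\dim\xi_z^{G_z}\ge16,\qquad\dim\xi_z^{L}-\dim\xi_z^{L'}\ge16\quad\hbox{for }L\subsetneq L'\subset G_z.\tag{8}$$

We thicken $Z'$ to a $G$-manifold with tangent bundle $\xi$, following Edmonds and Lee [EL] and Pawałowski [P]. We recall the argument in the present case. Replace each 0-cell $G/H$ with fiber $V$ by $G\times_HD(V)$. Suppose that a subcomplex has been replaced by an equivariantly homotopy equivalent $G$-handlebody $M$, with handles of index at most six and with tangent bundle corresponding to $\xi$. Let $G/H\times D^k$ be the next cell, with fiber $V=\mathbb R^k\oplus V'$.

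By (8) and general position, its attaching map $S^{k-1}\to M^H$ can be moved off the points with larger stabilizer and off the spine of $M$. It can then be pushed into $\partial M$ and made an embedding with disjoint translates under $G/H$. Let $\nu$ be its normal bundle in $\partial M$. A trivialization of $\xi$ over the cell gives an $H$-isomorphism $\mathbb R^k\oplus\nu\cong S^{k-1}\times V$. Since $\nu^H$ has rank greater than $k$, this isomorphism comes, up to homotopy, from a trivialization $\nu\cong S^{k-1}\times V'$. Use it to attach the handle $G\times_H(D^k\times D(V'))$. Both the homotopy equivalence and the bundle isomorphism extend.

We end with a compact contractible $n$-manifold, on which $G$ acts faithfully by (8). Its handles have index at most $6\le n-3$, so its boundary is simply connected. By the $h$-cobordism theorem it is diffeomorphic to $D^n$. The action on the boundary sphere is faithful as well.

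Finally, $16d\le128x$. Given a large $n$, take $x=\lfloor n/128\rfloor$. By the prime number theorem $r\sim x/\log x$, so (6) gives the lower bound $cn^2/\log n$. $\square$

For example, $x=1000$ gives $r=135$ and $16d=98176$. The corresponding group acts faithfully on the disk of dimension $10^5$, while its faithful representations have dimension greater than $135000$.
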